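# A short proof of the local rules for Berele's correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roby and Terada showed that Berele's symplectic analogue of the Robinson–Schensted correspondence is computed by a growth diagram with thirteen local rules. We give a short, self-contained proof of their full theorem. Its core is a three-case lemma on interlacing integer vectors. The rules that apply after a cancellation, which are the hard part of the original proof, follow from the easy ones by the reflection $(v_1,\dots,v_m)\mapsto(-v_m,\dots,-v_1)$. Their theorem on reversing the correspondence is a short corollary.

## 1. Introduction

**Known results.** Berele [1] constructed an insertion algorithm for symplectic tableaux that combines row bumping, cancellation and jeu de taquin. Roby and Terada [8, Theorem 3.4] presented it by local rules in the style of Fomin [3]. They also showed how to run their diagram backwards from the pair $(P,Q)$ [8, Theorem 4.2].

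Their proof first constructs a standardized Berele insertion with subscripted letters and proves it compatible with the original one. It then checks the rules one at a time. For four of the rules, it must analyse how a bumping or sliding path meets a further path, along which the subscripted letters shift.

I know of no other proof. Later work describes Berele insertion by Gelfand–Tsetlin patterns (Nteka [6]), by Knuth relations (Kobayashi and Matsumura [4]), and by quantum symmetric pairs (Watanabe [10]).

**What is new.** The two theorems below are those of Roby and Terada, at full strength. The proofs are new, and are simpler in three ways.

1. No tableau is standardized and no intersections of paths are analysed. Two insertions are compared by the three-case Lemma 3.
2. The four hard rules need no path analysis of their own. The state of the diagram after a cancellation is the mirror image of its state before one.
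3. The difficult case of the reversal theorem, which in [8] needs an induction and two further case analyses, follows by prefixing one letter to the word.

**Borrowed ideas.** The relations $\nearrow$ and $\searrow$ of §3.4 are unstandardized forms of the invariants in [8, Lemma 3.6]. Lemma 2 is Nteka's description of Berele insertion [6, §4]; for ordinary row insertion see [2]. Writing the jeu de taquin rule by sorting is due to van Leeuwen [5]. The duality between insertion and sliding under complementation goes back to Stembridge [9]; see also [7]. Everything we need is proved below, except Berele's basic fact that his insertion produces a symplectic tableau.

## 2. The theorem

The alphabet is $1<\bar1<\dots<n<\bar n$. The letters $k$ and $\bar k$ have *level* $k$. Partitions are integer vectors, padded with zeros as needed, and $e_r$ is the $r$th unit vector. We write $\alpha\lessdot\beta$ if $\beta$ is $\alpha$ with one box added.

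A *tableau* always means a symplectic tableau: it is semistandard, and the entries of row $r$ are at least $r$. Thus a tableau with entries at most $\bar k$ has at most $k$ rows.

**Berele insertion.** To form $T\leftarrow x$, let $x$ enter row 1. A letter entering a row replaces the leftmost strictly larger entry, which then enters the next row. If there is no larger entry, the letter is appended and the process stops.

There is one exception, called *cancellation*. If a letter $r$ entering row $r$ is about to replace $\bar r$, both are erased, leaving a hole where the $\bar r$ was. The smaller of the entries to the right of and below the hole then slides into it, the lower one winning ties. This is repeated until the hole reaches a corner, where it is discarded.

The result is again a tableau [1]. Inserting a word $w=w_1\cdots w_f$ into the empty tableau gives a tableau $P(w)$. The sequence of all $f+1$ shapes along the way is $Q(w)$.

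**The picture of $w$.** Rank the letters of $w$ from $1$ to $f$ in increasing order, with equal letters ranked from left to right. In an $f\times f$ grid with matrix coordinates, put a cross in cell $(i,j)$ if $w_j$ has rank $i$. Grid row $i$ belongs to the *stratum* $\gamma$ if the letter of rank $i$ is $\gamma$. An empty stratum is regarded as a single grid line.

For $0\le i,j\le f$, let $P(i,j)$ be the tableau of the subword of $w_1\cdots w_j$ formed by the letters of rank at most $i$. Label the vertex $(i,j)$ by its shape $\Lambda(i,j)$. The corners of cell $(i,j)$ carry

$$
\begin{matrix}A=\Lambda(i-1,j-1),&\quad B=\Lambda(i-1,j),\\ C=\Lambda(i,j-1),&\quad D=\Lambda(i,j).\end{matrix}
$$

In a stratum of level $k$ these partitions have at most $k$ rows, and the following *local rules* are read among such partitions.

| Case | Shapes | Condition |
|---|---|---|
| carry-over (three cases) | $A=B=C=D$, or $A=B\ne C=D$, or $A=C\ne B=D$ | |
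| (×) | $A=B=C$, $D=A+e_1$ | |
| (M) | $B=A+e_r$, $C=A+e_q$, $D=A+e_r+e_q$ | $r\ne q$ |
| (R) | $B=C=A+e_r$, $D=B+e_{r+1}$ | stratum $\ge r+1$ |
| (○) | $B=C=A+e_r$, $D=A$ | stratum $\le\bar r$ |
| ($\bar{\rm J}$) | $C\lessdot A\lessdot B$, $D=A$ | $B/C$ is a domino |
| (J) | $C\lessdot A\lessdot B$, $C\lessdot D\lessdot B$, $D\ne A$ | $B/C$ is not a domino |
| ($\bar{\rm J}'$), (J′) | as ($\bar{\rm J}$), (J), with $B$ and $C$ exchanged | likewise for $C/B$ |
| (W) | $B=A-e_r$, $C=A-e_q$, $D=A-e_r-e_q$ | $r\ne q$ |
| (Ya) | $B=C=A-e_r$, $D=B-e_{r-1}$ | $r\ge2$ |

**Theorem 1** (Roby–Terada).

1. Every cell falls under exactly one of these cases. The case is (×) exactly when the cell contains a cross.
2. The shapes $A,B,C$, the stratum and the contents of the cell determine the case and $D$. Hence the rules, applied in any possible order, compute $\Lambda$ from the picture and the empty shapes on the top and left edges.
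3. The shapes $B,C,D$ and the stratum determine the case, the contents of the cell and $A$. Hence the bottom and right edges, together with the stratification, determine $\Lambda$, the crosses and $w$.
4. The bottom edge is $Q(w)$.
5. Down the right edge, the shape grows in the stratum $k$ by a horizontal strip, from left to right.
6. In the stratum $\bar k$ it first shrinks by a horizontal strip from right to left, and then grows by a horizontal strip from left to right. Let $\mu^{(k)}$ be the shape at the turning point, and let $\lambda^{(k)}$ be the shape on the right edge at the top of the stratum $k$. Then $\mu^{(k)}/\lambda^{(k)}$ is a horizontal strip.
7. Put $\lambda^{(n+1)}=\Lambda(f,f)$. Filling each $\mu^{(k)}/\lambda^{(k)}$ with $k$ and each $\lambda^{(k+1)}/\mu^{(k)}$ with $\bar k$ gives $P(w)$.

## 3. The proof

### 3.1. Nine rules in one formula

Arrange the *steps* $\pm e_r$ of $\mathbb Z^k$ in a chain

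$$
e_1\to e_2\to\dots\to e_k\to-e_k\to\dots\to-e_2\to-e_1,
$$

and let $s^+$ be the successor of $s$. Let $\operatorname{sort}$ denote weakly decreasing rearrangement. Call a quadruple $(A,B,C,D)$ of weakly decreasing vectors in $\mathbb Z^k$ a *good square* if $s=B-A$ and $t=C-A$ are steps and either

$$
s\ne t\ \text{ and }\ D=\operatorname{sort}(A+s+t),\qquad\text{or}\qquad s=t\ne-e_1\ \text{ and }\ D=B+s^+ .
$$

**Lemma 1.** In a stratum of level $k$, the nine cases from (M) to (Ya) are exactly the good squares of partitions in $\mathbb Z^k$.

*Proof.* For $s=t$, the arrows before, at and after the middle of the chain give (R), (○) and (Ya). For distinct $s,t$ of the same sign, $A+s+t$ is the partition $B\cup C$ or $B\cap C$, which gives (M) and (W).

For opposite signs, assume by symmetry that $s=e_p$ and $t=-e_q$. If $B/C$ is a horizontal domino, then $A+s+t=A$. If it is a vertical domino, then $A+s+t$ is $A$ with coordinates $q$ and $p=q+1$ exchanged, so it sorts to $A$. Otherwise $A+s+t=C+e_p$ is the other partition strictly between $C$ and $B$. ∎

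### 3.2. How the largest letter responds to an insertion

For $\lambda\in\mathbb Z^{m-1}$ and $\mu\in\mathbb Z^m$, write $\lambda\prec\mu$ if

$$
\mu_1\ge\lambda_1\ge\mu_2\ge\dots\ge\lambda_{m-1}\ge\mu_m .
$$

Negative coordinates are allowed. Suppose $\lambda$ moves by one step to a weakly decreasing vector $\lambda'$. Define the *response* $\mu'$ of $\mu$ by

$$
\begin{aligned}
\lambda'=\lambda+e_r:&\qquad \mu'=\begin{cases}\mu+e_r&\text{if }\mu_r=\lambda_r,\\ \mu+e_{r+1}&\text{otherwise;}\end{cases}\\
\lambda'=\lambda-e_r:&\qquad \mu'=\begin{cases}\mu-e_{r+1}&\text{if }\mu_{r+1}=\lambda_r,\\ \mu-e_r&\text{otherwise.}\end{cases}
\end{aligned}\tag{1}
$$

In words, a moving coordinate pushes the neighbour ahead of it if they touch, and otherwise pulls the neighbour behind it. In each case $\lambda'\prec\mu'$.

Let $\gamma$ be a letter of level $k$. Put $m=k$ if $\gamma=k$, and $m=k+1$ if $\gamma=\bar k$. For a tableau $T$ with entries at most $\gamma$, let $T_{<\gamma}$ be the subtableau of smaller entries. The $\gamma$'s form a horizontal strip, so $\operatorname{sh}T_{<\gamma}\prec\operatorname{sh}T$ as vectors in $\mathbb Z^{m-1}$ and $\mathbb Z^m$.

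**Lemma 2.** Let $T$ have entries at most $\gamma$, and let $x<\gamma$. Put $S=T_{<\gamma}$, $S'=S\leftarrow x$ and $T'=T\leftarrow x$. Let $\lambda,\lambda',\mu$ be the shapes of $S,S',T$. Then $T'_{<\gamma}=S'$ and $\operatorname{sh}T'$ is the response of $\mu$, unless

$$
\gamma=\bar k,\qquad\lambda'=\lambda+e_k,\qquad\mu_k>\lambda_k. \tag{E}
$$

In case (E), $T'_{<\gamma}$ is $S'$ without the last box of row $k$, and $\operatorname{sh}T'=\mu-e_k$.

*Proof.* Both bumping and sliding choose a $\gamma$ only when no smaller entry is eligible. So the insertion into $T$ copies the insertion into $S$ until the latter ends. It can end in two ways.

*It ends by appending a letter $y$ to row $r$.* Here $r\le y<\gamma$. If $\mu_r=\lambda_r$, then $y$ is also appended in $T$. Otherwise $y$ meets a $\gamma$. If $\gamma\neq\bar r$, this $\gamma$ is bumped and appended to row $r+1$. If $\gamma=\bar r$, we are in case (E), and $y=k$ cancels the $\bar k$. Since row $k$ is the last row, the hole then runs to its end.

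*It ends with the hole at the corner $(r,\lambda_r)$.* If $\mu_{r+1}=\lambda_r$, there is a $\gamma$ below the hole in $T$. It slides up, leaving the hole at the end of row $r+1$ with nothing below it. Otherwise $\mu_{r+1}<\lambda_r$, and the hole runs to the end of row $r$. ∎

### 3.3. The key lemma

Let $\lambda\prec\mu$ and $\lambda\prec\nu$. Say that the triple $(\lambda;\mu,\nu)$ has

- *type $+$* if, for some $a$, $\ \nu=\mu+e_a$ and $\mu_p=\lambda_p$ for all $p<a$;
- *type $-$* if, for some $a$, $\ \nu=\mu-e_a$ and $\mu_p=\lambda_{p-1}$ for all $a<p\le m$.

**Lemma 3.** Let $(\lambda;\mu,\nu)$ have type $+$ or $-$, and let $\mu',\nu'$ be the responses to a move from $\lambda$ to $\lambda'$. Then $(\lambda';\mu',\nu')$ has the same type, and $(\mu,\mu',\nu,\nu')$ is a good square in $\mathbb Z^m$.

*Proof.* Consider type $+$. The vectors $\mu$ and $\nu$ differ only in coordinate $a$, where

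$$
\lambda_a\le\mu_a<\nu_a\le\lambda_{a-1} \tag{2}
$$

(omit terms that do not exist). So the test in (1) has different outcomes for $\mu$ and $\nu$ only in the first two cases below.

(i) *$\lambda'=\lambda+e_a$ and $\mu_a=\lambda_a$.* Then $a<m$, $\mu'=\nu$ and $\nu'=\mu'+e_{a+1}$. The square is good by the arrow $e_a\to e_{a+1}$. Since $\mu'_p=\lambda'_p$ for $p\le a$, the new triple has type $+$.

(ii) *$\lambda'=\lambda-e_{a-1}$ and $\nu_a=\lambda_{a-1}$.* Then $\mu'=\mu-e_{a-1}$ and $\nu'=\mu$, so the new triple has type $+$ with index $a-1$. Since $\mu_{a-1}=\lambda_{a-1}=\mu_a+1$, the vector $\mu-e_{a-1}+e_a$ sorts to $\mu=\nu'$. The square is good.

(iii) *Otherwise $\mu'=\mu+s$ and $\nu'=\nu+s$ for the same step $s$.* Let $\lambda_r$ be the coordinate that moves.

- If $r<a$, then $\mu_r$ moves with it. For an increase this holds because $\mu_r=\lambda_r$. For a decrease it holds because $\mu_{r+1}<\lambda_r$, which follows from (2) if $r+1=a$, and from $\mu_{r+1}=\lambda_{r+1}\le\lambda'_r$ if $r+1<a$.
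- If $r\ge a$, no coordinate of index less than $a$ changes, and $s=e_a$ would put us in case (i).

Either way, $\mu'_p=\lambda'_p$ for $p<a$, and $s\ne e_a$. So the type is $+$, and the square is good because $\nu'=\mu+s+e_a$ is already sorted.

For type $-$, apply to every vector the reflection that reverses its coordinates and changes their signs. This linear involution preserves $\prec$, commutes with sorting, exchanges the two lines of (1), and exchanges the two types. It carries the arrows $e_1\to\dots\to e_m$, the only ones used above, to the arrows $-e_m\to\dots\to-e_1$. So the result for type $-$ follows from the result for type $+$. ∎

### 3.4. Inserting the same letter into two tableaux

Fix a letter $\gamma$ of level $k$. For tableaux $U,V$ with entries at most $\gamma$, of shapes $\mu,\nu$, define two relations.

- $U\nearrow V$ means that $V$ is $U$ with one $\gamma$ added, to the right of all $\gamma$'s of $U$.
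- $U\searrow V$ means that $\gamma=\bar k$, that $U$ contains no $\bar k$, and that $V$ is $U$ with a $k$ deleted from some column $c$, where each of the columns $1,\dots,c$ of $U$ contains a $k$.

These are the two types of §3.3. In a horizontal strip, the last box of row $a$ is rightmost exactly when the strip misses all higher rows. Hence

$$
U\nearrow V\iff U_{<\gamma}=V_{<\gamma}\ \text{ and }\ (\operatorname{sh}U_{<\gamma};\mu,\nu)\text{ has type }+.
$$

Next suppose that $\gamma=\bar k$ and that $U,V$ have entries at most $k$. With $\lambda=\operatorname{sh}U_{<k}$ and $\lambda_k=0$, the $k$'s in row $p$ of $U$ occupy the columns in $(\lambda_p,\mu_p]$. These intervals cover $(0,\mu_a]$ exactly when $\mu_p=\lambda_{p-1}$ for $a<p\le k$. Hence, with $m=k$,

$$
U\searrow V\iff U_{<k}=V_{<k}\ \text{ and }\ (\operatorname{sh}U_{<k};\mu,\nu)\text{ has type }-.
$$

**Proposition 4.** Let $x<\gamma$, $U'=U\leftarrow x$ and $V'=V\leftarrow x$. If $U\searrow V$, then $U'\searrow V'$. If $U\nearrow V$, then $U'\nearrow V'$ or $U'\searrow V'$. In both cases the shapes of $U,U',V,V'$ form a good square in $\mathbb Z^k$.

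*Proof.* Suppose $U\searrow V$, so that $x\le k$. If $x<k$, apply Lemma 2 with the letter $k$, for which (E) cannot occur, and then Lemma 3. If $x=k$, it is appended to the first row of both tableaux. This preserves type $-$, and the square is good with $s=e_1\ne t$.

Suppose $U\nearrow V$, with $\nu=\mu+e_a$ and $\lambda=\operatorname{sh}U_{<\gamma}$. If (E) holds for neither tableau, apply Lemmas 2 and 3. (When $m=k+1$, all four shapes have last coordinate zero, so the square is also good in $\mathbb Z^k$.) Otherwise (E) holds for $V$, because $\nu_k\ge\mu_k$.

If (E) also holds for $U$, then $U'_{<\gamma}=V'_{<\gamma}$ still has shape $\lambda$, while $\mu$ and $\nu$ both lose $e_k$. Since $a\le k$, this preserves type $+$. The square is good with $s=-e_k\ne t$.

If (E) fails for $U$, then $\lambda_k=\mu_k<\nu_k$. Hence $a=k$ and $\mu=\lambda$, so $U$ contains no $\bar k$. By Lemma 2 the four shapes are $\lambda,\ \lambda+e_k,\ \lambda+e_k,\ \lambda$, and $V'$ is $U'$ without the last box of row $k$. That row consists of $k$'s, so $U'\searrow V'$. The square is good by the arrow $e_k\to-e_k$. ∎

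### 3.5. Proof of Theorem 1

**Part 1.** Fix a grid row $i$, in the stratum $\gamma$, with its cross in column $j_0$. Put $U_j=P(i-1,j)$ and $V_j=P(i,j)$.

For $j<j_0$ we have $U_j=V_j$, so these cells are carry-overs. At $j=j_0$ the tableau $U$ is unchanged, and $\gamma$ is appended to the first row of $V$. This is case (×), and $U_{j_0}\nearrow V_{j_0}$.

Now proceed by induction on $j>j_0$. If $w_j\ge\gamma$, its rank exceeds $i$, so neither tableau changes and the cell is a carry-over. If $w_j<\gamma$, it is inserted into both tableaux, and Proposition 4 and Lemma 1 apply. Thus every cell obeys a listed rule, and

$$
P(i-1,f)\nearrow P(i,f)\qquad\text{or}\qquad P(i-1,f)\searrow P(i,f). \tag{3}
$$

The listed cases are mutually exclusive, as one sees from the four shapes.

**Part 2.** A cell with a cross is in case (×). A cell without one is a carry-over if $A=B$ or $A=C$, and is otherwise a good square, whose case is determined by $A,B,C$ and the level as in Lemma 1. In each case $D$ is determined. Since $\Lambda$ obeys the rules, every order of applying them reproduces it.

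**Part 3.** If $D=B$ or $D=C$, the cell is a carry-over, and $A=C$ or $A=B$ respectively. Assume this does not happen.

If $B\ne C$, the sizes of $B,C,D$ distinguish (M), (W) and the J cases. In the first two, $A$ is $B\cap C$ or $B\cup C$ respectively. In the J cases, $A$ is the partition other than $D$ strictly between $B$ and $C$, or $D$ itself if there is no other.

If $B=C$, then $D-B$ is $e_1$ in case (×), and is $(B-A)^+$ otherwise. In the chain, $e_1$ has no predecessor and every other step has exactly one. So $A$ and the contents of the cell are again determined.

Working from the bottom right corner recovers the array and the crosses. The strata then give $w$.

**Part 4** holds by the definition of $\Lambda(f,j)$.

**Parts 5–7.** Follow (3) down the right edge. In the stratum $k$ only $\nearrow$ is possible, so $k$'s are added from left to right. This is part 5.

In the stratum $\bar k$, a step $\nearrow$ creates a $\bar k$, so it cannot be followed by $\searrow$. A step $\searrow$ in column $c$ leaves that column without a $k$, so a following $\searrow$ occurs strictly to its left. Thus some of the $k$'s are deleted from right to left, and then $\bar k$'s are added from left to right. The surviving $k$'s fill $\mu^{(k)}/\lambda^{(k)}$, which is therefore a horizontal strip. This is part 6.

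The $\bar k$'s fill $\lambda^{(k+1)}/\mu^{(k)}$. Later strata add and delete only larger letters, and $P(f,f)=P(w)$. This is part 7. ∎

**Example.** For the word $w=2\,2\,\bar2\,1\,1\,2\,\bar1\,1$ of [8, §4], the last grid row runs through the whole chain of steps. Slashes separate the rows of a tableau.

| $j$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $U_j$ | $22$ | $12/2$ | $11/22$ | $112/22$ | $11\bar1/222$ | $112/22$ |
| $V_j$ | $22\bar2$ | $12\bar2/2$ | $11\bar2/22$ | $112/22\bar2$ | $11\bar1/22$ | $11/22$ |
| $\operatorname{sh}V_j-\operatorname{sh}U_j$ | $e_1$ | $e_1$ | $e_1$ | $e_2$ | $-e_2$ | $-e_1$ |
| case | (×) | (M) | (M) | (R) | (○) | (Ya) |

## 4. Reversing the correspondence

Part 3 of Theorem 1 needs the right edge and the stratification, which the pair $(P,Q)$ does not display. The next result recovers them one grid row at a time. It combines the five cases of [8, Theorem 4.2].

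**Theorem 2** (Roby–Terada). Let $w$ be a word of length $f\ge1$ with largest letter $\gamma$. Put $P=P(w)$ and $Q=Q(w)$, and let $l$ be the largest number of rows of a shape in $Q$.

(a) If $P$ has an entry at least $\bar l$, then $\gamma$ is the largest entry of $P$.

(b) Otherwise, let $\bar P$ be $P$ with an $l$ added at the bottom of the first column containing no $l$. Put $Q$ on the lower edge of a row of $f$ cells in the stratum $\bar l$, and put $\operatorname{sh}\bar P$ at its upper right corner. Apply the local rules from right to left for as long as the upper shape covers the lower one.

- If this test meets case (○), then $\gamma=\bar l$ and $P(f-1,f)=\bar P$.
- Otherwise the test reaches the left edge, and $\gamma=l$. This always happens if $Q$ never loses a box from row $l$.

Except when the test meets (○), $P(f-1,f)$ is $P$ with its rightmost $\gamma$ deleted.

*Proof.* Some intermediate tableau has $l$ rows, so $\gamma\ge l$. Letters of level $k$ cancel only in row $k$, so all letters of $w$ greater than $\bar l$ survive in $P$. This proves (a), and shows that $\gamma\in\{l,\bar l\}$ in (b).

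Suppose $\gamma=\bar l$ in (b). Since $P$ has no $\bar l$, relation (3) gives $P(f-1,f)\searrow P$, which means that $P(f-1,f)=\bar P$. By the backward uniqueness of the rules, proved in part 3 above, the test retraces the last grid row of the picture of $w$. That row passes from $\nearrow$ to $\searrow$ at a cell (○), and there $Q$ loses a box from row $l$.

Suppose instead that $\gamma=l$. Put

$$
U_j=P(l\,w_1\cdots w_j),\qquad V_j=P(w_1\cdots w_j).
$$

With respect to the letter $\bar l$ we have $U_0\searrow V_0$, and every $w_j$ is less than $\bar l$. By Proposition 4, $U_j\searrow V_j$ for all $j$, and the shapes form a row of good squares in $\mathbb Z^l$. In particular $U_f=\bar P$. By backward uniqueness the test retraces this row, so it reaches the left edge without meeting (○).

Finally, in (a), and in (b) with $\gamma=l$, either $P$ contains $\gamma$ or $\gamma$ is unbarred. Either condition excludes $\searrow$ in (3). Hence $P(f-1,f)\nearrow P$, which is the last assertion. ∎
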